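\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\leg}{\left(\frac{-1}{p}\right)}

\begin{document}

\title[Supercongruences of every order]{Supercongruences of every order for shifted products of two binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ be a prime, and for odd $N$ put
$T_N(d)=\sum_{k=0}^{(N-1)/2}\binom{2k}k\binom{2k}{k+d}/16^k$.
Z.-W. Sun evaluated $T_p(d)$ modulo $p^3$ by an Euler polynomial. We replace his
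congruence by an exact $p$-adic identity, valid for every odd multiple $N$ of $p$.
If $p^s\mid N$, its first term gives
\[
T_N(d)\equiv\leg T_{N/p}(d^*)+\frac{N^2}4\,t_N(d)\,
E_{\varphi(p^s)-2}\Big(d+\frac12\Big)\pmod{p^{3s}},
\]
where $t_N(d)$ is the last summand of $T_N(d)$ and $d^*$ is the integer nearest to $d/p$.
The identity comes from a theorem on the sums $\sum_k(a)_k(1-a)_{k+e}/(k!\,(k+e)!)$
in which the parameter, the shift and the length are all arbitrary.
This theorem also proves a conjecture of Sun on the four Rodriguez-Villegas sums, in a
stronger form. We determine $T_p(d)$ modulo $p^4$, and show that at this modulus there is
no formula of bounded degree in harmonic sums.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p>3$ is a prime, $\Z_p$ is the ring of $p$-adic integers, and $\Gamma_p$ is
Morita's $p$-adic Gamma function. For an odd $N\in\Z^+=\{1,2,\ldots\}$ and
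$d\in\N=\{0,1,\ldots\}$, put
\begin{equation}\label{T}
T_N(d)=\sum_{k=0}^{(N-1)/2}\frac{\binom{2k}k\binom{2k}{k+d}}{16^k},\qquad
t_N(d)=\frac1{4^{N-1}}\binom{N-1}{\frac{N-1}2}\binom{N-1}{\frac{N-1}2+d}.
\end{equation}
The Euler polynomials are determined by $E_k(x)+E_k(x+1)=2x^k$. We write $E_k=2^kE_k(1/2)$
for the Euler numbers, and $B_k$, $B_k(x)$ for the Bernoulli numbers and polynomials.
Z.-W. Sun \cite[Theorem 1.2]{S1} proved that
\begin{equation}\label{sun}
T_p(d)\equiv\leg+p^2\frac{(-1)^d}4E_{p-3}\Big(d+\frac12\Big)\pmod{p^3}
\qquad\Big(0\le d\le\frac{p-1}2\Big).
\end{equation}

To extend this we need Euler polynomials of negative degree. For a continuous function
$f:\Z_p\to\Q_p$ let
\begin{equation}\label{I}
(If)(x)=\lim_{s\to\infty}\sum_{i=0}^{p^s-1}(-1)^if(x+i).
\end{equation}
This is the classical fermionic integral (see, e.g., \cite{KH}). Let $\iota(x)$ be $1/x$ if
$p\nmid x$ and $0$ if $p\mid x$, and put $\E_k=I(\iota^k)$ for $k\in\Z^+$. With $\varphi$
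denoting Euler's totient function, we have
\begin{equation}\label{EE}
\E_k(x)\equiv E_{\varphi(p^s)-k}(x)\pmod{p^s}\qquad(k=1,2;\ s\in\Z^+).
\end{equation}
For $z\in p\Z_p$ and $y\in\Z_p\setminus\{0\}$, put
\[
g(z,y)=\sum_{j=0}^\infty g_j(y)z^j=
\begin{cases}
y^{-2}&\text{if }p\nmid y,\\[2pt]
y^{-2}\Big(1-\dfrac{\Gamma_p(z/2+y)\Gamma_p(z/2-y)}{\Gamma_p(z/2)^2}\Big)&\text{if }p\mid y.
\end{cases}
\]

\begin{theorem}\label{thm1}
The recursion
\begin{equation}\label{rec}
\Phi_0=\E_2,\qquad
\Phi_j=I\Big(g_j(y)+\frac{\Phi_{j-1}(y+1)-\Phi_{j-1}(y)}{4y}\Big)\quad(j\in\Z^+)
\end{equation}
defines continuous functions on $\Z_p$, the argument of $I$ extending continuously to $y=0$.
Let $N\in\Z^+$ be an odd multiple of $p$, let $0\le d\le(N-1)/2$, and let $d^*$ be the integer
nearest to $d/p$.

{\rm(i)} In $\Z_p$ we have the identity
\begin{equation}\label{exact}
T_N(d)=\leg T_{N/p}(d^*)+\frac{N^2}4\,t_N(d)\sum_{j=0}^\infty\Phi_j\Big(d+\frac12\Big)N^j.
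\end{equation}

{\rm(ii)} If $p^s\mid N$ with $s\in\Z^+$, then
\begin{equation}\label{p3s}
T_N(d)\equiv\leg T_{N/p}(d^*)+\frac{N^2}4\,t_N(d)\,\E_2\Big(d+\frac12\Big)\pmod{p^{3s}}.
\end{equation}
The exponent is optimal for all $p$ and $s$: when $N=p^s$, \eqref{p3s} fails modulo $p^{3s+1}$
for at least one of $d=(p-3)/2$ and $d=(p-1)/2$.
\end{theorem}

\begin{remark}
Since $t_p(d)\equiv(-1)^d\pmod p$, \eqref{EE} shows that \eqref{sun} is the case $N=p$ of
\eqref{p3s}. For $d=0$, \eqref{sun} modulo $p^2$ was conjectured by Rodriguez-Villegas
\cite{RV} and proved by Mortenson \cite{Mo}. The extensions to prime powers that we know
of also concern $d=0$. Mao and Sun \cite[Section 2]{MS} gave $T_{p^s}(0)$ modulo $p^3$, and
Guo and Zudilin \cite[(3.52)]{GZ} proved
$T_{p^s}(0)\equiv(\frac{-1}p)T_{p^{s-1}}(0)\pmod{p^{2s}}$.
\end{remark}

For $N=p$, the next order can be written with ordinary Euler polynomials.

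\begin{corollary}\label{cor1}
Let $C(x)=\sum_{j=1}^{p-4}\binom{p-3}jE_{p-3-j}(0)E_{j-1}(x)$. For $0\le d\le(p-1)/2$ we have
\begin{equation}\label{p4}
\begin{aligned}
\leg T_p(d)\equiv{}&1+\frac{p^2}4\binom{p-1}{\frac{p-1}2+d}
\Big(E_{p^2-p-2}\Big(d+\frac12\Big)-\frac p2\,C\Big(d+\frac12\Big)\Big)\\
&+\frac7{48}p^3B_{p-3}\pmod{p^4}.
\end{aligned}
\end{equation}
\end{corollary}

Our second theorem frees both the parameter and the length. For $x\in\Z_p$ let $\res x$ be the
least nonnegative residue of $x$ modulo $p$, and let $x'=(x+\res{-x})/p$ be Dwork's dash of $x$.
Thus $x'=\lceil x/p\rceil$ for $x\in\Z$. Write $(x)_k=x(x+1)\cdots(x+k-1)$.
For $a,b\in\Z_p$ with $a+b\in\Z$, and $m,n\in\N$, put
\[
S(a,b;m,n)=\sum_{\substack{0\le j<m,\ 0\le k<n\\ k-j=a+b-1}}\frac{(a)_j(1-a)_k}{j!\,k!},
\qquad
\tau(a,m,n)=mn\frac{(a)_m(1-a)_n}{m!\,n!}.
\]

\begin{theorem}\label{thm2}
For $(a,m,n)\in\Z_p^3$ write $b=n-m+1-a$. There is a unique continuous function
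$\Psi:\Z_p^3\to\Z_p$ such that
\begin{equation}\label{main}
S(a,b;m,n)=(-1)^{\res{-a}}S(a',b';m',n')+\tau(a,m,n)\Psi(a,m,n)
\end{equation}
for all $a\in\Z_p$ and $m,n\in\Z^+$. It has the following properties on $\Z_p^3$.

{\rm(i)} For each $\xi\in\Z_p^3$, the function $\Psi(\xi+pX)-\Psi(\xi)$ of $X\in\Z_p^3$ is a power
series whose coefficients lie in $p\Z_p$ and tend to $0$. In particular, $\Psi(a,m,n)$ modulo
$p^s$ depends only on $a,m,n$ modulo $p^s$.

{\rm(ii)} We have
\begin{align*}
(a+b-1)\Psi(a,m,n)&=\E_1(a)+\E_1(b)\quad\text{if }m+n=0,\\
(b-a)\Psi(a,m,n)&=\E_1(a)-\E_1(b)\quad\text{if }m+n=1.
\end{align*}
In particular, $\Psi(a,1-a,a)=-\Psi(a,0,0)=\E_2(a)$.

{\rm(iii)} If $\res{-a}+\res{-m}<p$, then $\Psi(a,1-a-m,a-n)=-\Psi(a,m,n)$.
\end{theorem}

\begin{remark}
For $\alpha\in\Z_p$ and integers $L>d\ge0$, one checks termwise that
\begin{equation}\label{alpha}
S(d+\alpha,d+1-\alpha;L-d,L+d)=(-1)^d\sum_{k=0}^{L-1}\frac{(\alpha)_k(1-\alpha)_k}{(2k)!}\binom{2k}{k+d}.
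\end{equation}
For $\alpha=\frac12,\frac13,\frac14$ the fraction on the right is $\binom{2k}k/16^k$,
$\binom{3k}k/27^k$, $\binom{4k}{2k}/64^k$. When $L=(p+1)/2$ we have $p\mid\tau$ and
$m+n\equiv1\pmod p$, so Theorem \ref{thm2} determines the last two sums modulo $p^2$.
They are given modulo $p$, for small $d$, in \cite[Remark 1.4]{S1}.

An explicit series for $\Psi$ appears in \eqref{series} below. That Frobenius should vary
analytically with hypergeometric parameters is the theme of Dwork's Boyarsky principle
\cite{D}. The idea of gaining divisibility from terminating values of the parameters is used
by Pan, Tauraso and Wang \cite{PTW}. Our proof needs no result from these two papers.
\end{remark}

\begin{corollary}\label{cor2}
Let $a\in\Z_p$, $n\in\Z^+$ and $w=\binom{-a'}n\binom{a'-1}n$. Then, modulo $(pn)^3w\Z_p$,
\begin{equation}\label{full}
\sum_{k=0}^{pn-1}\binom{-a}k\binom{a-1}k\equiv
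(-1)^{\res{-a}}\sum_{k=0}^{n-1}\binom{-a'}k\binom{a'-1}k-(pn)^2w\,\E_2(a).
\end{equation}
\end{corollary}

\begin{remark}
Z.-H. Sun \cite{Su} obtained the case $n=1$ modulo $p^3$. The values
$a=\frac12,\frac13,\frac14,\frac16$, for which $a'\in\{a,1-a\}$, give the four Rodriguez-Villegas
sums. For these, Liu \cite{L} proved \eqref{full} modulo $p^2$, while Guo and Zudilin \cite{GZ}
and Ni \cite{N} reached the modulus $p^{2s}$ for $n=p^{s-1}$. By \eqref{EE} and the classical special
values of Euler polynomials, $\E_2(a)$ is congruent modulo $p$ in these four cases to
\[
4E_{p-3},\qquad\tfrac32B_{p-2}(\tfrac13),\qquad E_{p-3}(\tfrac14),\qquad20E_{p-3}.
\]
Hence \eqref{full}, read modulo $p^3n^2w$, proves Conjecture 5.4 of \cite{S2}.
\end{remark}

The reflection formula in Theorem \ref{thm2}(iii) produces lengths at which the error term drops out.

\begin{corollary}\label{cor3}
{\rm(i)} If $0\le d\le(p-1)/2$ and $d\equiv(p-1)/2\pmod2$, then
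\begin{equation}\label{q1}
\sum_{k=0}^{(3p-3-2d)/4}\frac{\binom{2k}k\binom{2k+2d}{k+d}}{16^k}\equiv4^d\leg\pmod{p^3}.
\end{equation}

{\rm(ii)} If $p\equiv1\pmod4$ and $s\in\Z^+$, then
\begin{equation}\label{q2}
\sum_{k=0}^{\lfloor3p^s/4\rfloor}\frac{\binom{2k}k^2}{16^k}\equiv
\sum_{k=0}^{\lfloor3p^{s-1}/4\rfloor}\frac{\binom{2k}k^2}{16^k}\pmod{p^{3s}}.
\end{equation}
\end{corollary}

\begin{remark}
With upper limit $(p-1)/2$ and modulus $p^2$, \eqref{q1} is in \cite[Corollary 1.1]{S1}.
The common case $d=0$, $s=1$ of \eqref{q1} and \eqref{q2} is due to Mao and Sun \cite{MS},
who also obtained \eqref{q2} modulo $p^3$.
\end{remark}

The polynomial $C(x)$ in \eqref{p4} is a sum whose length grows with $p$, and one would prefer
a formula as short as \eqref{sun}. Our last theorem rules this out. For $k\in\Z^+$ and $d\in\N$ let
\[
H_k^{\pm}(d)=\sum_{0\le i<d}\frac{(\pm1)^i}{(i+1/2)^k}.
\]

\begin{theorem}\label{thm3}
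Fix $D\in\Z^+$. Only finitely many primes $p$ admit a polynomial $R_p$ over $\Z_p$, of total degree
at most $D$, such that
\begin{equation}\label{no}
T_p(d)\equiv R_p\big(d,(-1)^d,H_1^+(d),H_1^-(d),\ldots,H_D^+(d),H_D^-(d)\big)\pmod{p^4}
\end{equation}
for all $d=0,\ldots,(p-1)/2$.
\end{theorem}

\begin{remark}
In this range $\E_k(d+\frac12)=(-1)^d\big(\E_k(\frac12)-2H_k^-(d)\big)$. So a formula of the shape
\eqref{no} does hold modulo $p^3$, by \eqref{sun}. Modulo $p^4$ and for large $p$, no polynomial of
bounded degree in $\E_1(d+\frac12),\ldots,\E_D(d+\frac12)$ will do, however its coefficients depend on $p$.
\end{remark}

Section 2 contains the proof of Theorem \ref{thm2}. From it we derive Theorem \ref{thm1} and the three
corollaries in Section 3. Theorem \ref{thm3} is proved in Section 4.

\section{Proof of Theorem \ref{thm2}}

We begin with two standard facts, in the forms that we need.

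\begin{lemma}\label{lemI}
For continuous $f:\Z_p\to\Q_p$, the limit \eqref{I} exists uniformly, and $If$ is the only continuous
solution $h$ of $h(x)+h(x+1)=2f(x)$.
\end{lemma}

\begin{proof}
Let $f_s(x)$ be the sum in \eqref{I}. In $f_{s+1}$ write $i=i_0+p^sl$ with $0\le i_0<p^s$ and $0\le l<p$.
As $\sum_l(-1)^l=1$, we get
\[
|f_{s+1}(x)-f_s(x)|_p\le\sup\{|f(u)-f(v)|_p:\ u-v\in p^s\Z_p\}.
\]
So $f_s$ converges uniformly. Also $f_s(x)+f_s(x+1)=f(x)+f(x+p^s)$. Finally, a continuous $h$ with
$h(x+1)=-h(x)$ satisfies $h(x+p^s)=-h(x)$ for all $s$, and hence vanishes.
\end{proof}

Thus $I(x^k)=E_k(x)$. This gives \eqref{EE}, because $\iota(x)^k\equiv x^{\varphi(p^s)-k}\pmod{p^s}$
for $k=1,2$. Moreover
\begin{equation}\label{E1}
\E_1(1-x)=-\E_1(x),\qquad\frac d{dx}\E_1(x)=-\E_2(x).
\end{equation}
The first formula follows from the uniqueness in Lemma \ref{lemI}. The second holds because the difference
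quotients of $\iota$ converge uniformly to $-\iota^2$.

Call a power series over $\Z_p$ \emph{restricted} if its coefficients tend to $0$. Let
$\Omega\subseteq\Z_p^k$ be a union of residue classes modulo $p$. For $i\in\N$, let $\A_i=\A_i(\Omega)$ be the
ring of functions on $\Omega$ which, on each class $\xi+p\Z_p^k$, have the form
\[
Q(x)+p^ih\Big(\frac{x-\xi}p\Big)\qquad\text{with $Q\in\Z_p[x]$ and $h$ restricted.}
\]
This condition does not depend on the choice of $\xi$, and is preserved by affine substitutions with
coefficients in $\Z_p$. Theorem \ref{thm2}(i) says exactly that $\Psi\in\A_1$. We use two closure properties.

\smallskip
(a) If $i\ge1$ and $f\in\A_i$ takes unit values, then $1/f\in\A_i$. Indeed, on the class of $\xi$ we have
$f=f(\xi)(1-f_1)$ with $f_1\in\A_i\cap p\A_0$, and we expand $1/(1-f_1)$ geometrically.

(b) If $f\in\A_{i+1}$ vanishes on the hyperplane $x_1=c$, then $f/(x_1-c)$ extends to an element of $\A_i$.
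On a class meeting the hyperplane, take $\xi_1=c$ and subtract from $Q$ and $h$ their restrictions to the
hyperplane. On the other classes, apply (a) to $x_1-c$.

\begin{lemma}\label{lemG}
We have $\Gamma_p\in\A_3(\Z_p)$.
\end{lemma}

\begin{proof}
For $X\in\N$ we have $\Gamma_p(pX)=\prod_{0\le i<X}\big(-\prod_{k=1}^{p-1}(pi+k)\big)$, and each factor is
$1$ modulo $p$. Hence
\[
\log\Gamma_p(pX)=X\log\big(-(p-1)!\big)+\sum_{l=1}^\infty\frac{(-1)^{l-1}p^l}l
\Big(\sum_{k=1}^{p-1}\frac1{k^l}\Big)\frac{B_{l+1}(X)-B_{l+1}}{l+1}.
\]
The $l$th term is a polynomial with coefficients in $p^3\Z_p$. For $l\le3$ this holds because the last
fraction lies in $\Z_p[X]$, using Wolstenholme's congruences when $l=1,2$. For $l=4$ that fraction has
denominator $30$. For $l\ge5$, the von Staudt--Clausen theorem bounds the valuations below by
$l-1-\operatorname{ord}_p(l(l+1))$, which is at least $3$ and tends to infinity.

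So $\log\Gamma_p(pX)=\lambda pX+p^3h(X)$ with $\lambda\in\Z_p$ and $h$ restricted. Exponentiating, we
find that $\Gamma_p(x)-1-\lambda x-\lambda^2x^2/2\in p^3\A_0(p\Z_p)$. For the other classes use
$\Gamma_p(x+i)=(-1)^i\Gamma_p(x)\prod_{0<k<i}(x+k)$, valid for $x\in p\Z_p$ and $0<i<p$.
\end{proof}

For $(a,m,n)\in\Z_p^3$ and $b=n-m+1-a$, put
\[
\gamma(a,m,n)=\frac{\Gamma_p(m)\Gamma_p(b-n)}{\Gamma_p(m+b)\Gamma_p(-n)}
=\frac{\Gamma_p(m)\Gamma_p(1-a-m)}{\Gamma_p(n+1-a)\Gamma_p(-n)}
\]
and
\[
K(a,m,n)=\begin{cases}1/b&\text{if }p\nmid b,\\ (1-\gamma(a,m,n))/b&\text{if }p\mid b.\end{cases}
\]
Now $\gamma\in\A_3$, and $\gamma=1$ when $b=0$. By (b) in the coordinates $b,m,n$, the function $K$ extends to an
element of $\A_2(\Z_p^3)$. The substitution $(m,n)\mapsto(1-a-m,a-1-n)$ fixes $\gamma$ and negates $b$, so
\begin{equation}\label{Ksym}
K(a,1-a-m,a-1-n)=-K(a,m,n).
\end{equation}

We turn to the sums. Write $u_j=(a)_j/j!$ and $v_k=(1-a)_k/k!$, with $v_k=0$ for $k<0$.
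If $j,k\in\N$ and $k-j=a+b-1$, then
\begin{equation}\label{poch}
(a)_j(1-a)_k=(-1)^j\prod_{-k\le i<j}(b+i)=(-1)^{j+k}(b)_j(1-b)_k.
\end{equation}
From this and the definition,
\begin{equation}\label{Ssym}
S(a,b;m,n)=S(1-a,1-b;n,m)=(-1)^{a+b-1}S(b,a;m,n).
\end{equation}
The next lemma plays the part of Sun's telescoping identity \cite[(2.2)]{S1}.

\begin{lemma}\label{lemT}
Let $m\in\Z^+$, $n\in\N$ and $a,b\in\Z_p$, and suppose that $e=a+b-1$ equals $n-m$ or $n-m+1$. Then
\[
S(a,b;m,n+1)-S(a,b+1;m,n+1)=W,\quad\text{where}\quad
W=(-1)^e\prod_{\substack{-n\le i<m\\ i\ne0}}\Big(1+\frac bi\Big).
\]
If $e=n-m$, then also $bW=mu_mv_n$.
\end{lemma}

\begin{proof}
Let $e=n-m$. The formula $bW=mu_mv_n$ is \eqref{poch} with $(j,k)=(m,n)$. For $k=j+e$, the relations
$(j+1)u_{j+1}=(a+j)u_j$ and $(k+1)v_{k+1}=(k+1-a)v_k$ give
\[
bu_j(v_k-v_{k+1})=(j+1)u_{j+1}v_{k+1}-ju_jv_k.
\]
Summing over $0\le j<m$ gives the required identity multiplied by $b$. We may cancel $b=e+1-a$, as both
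sides are polynomials in $a$.

If $e=n-m+1$, then by \eqref{Ssym} the difference in question equals
\[
-\big(S(1-a,-b;n+1,m)-S(1-a,1-b;n+1,m)\big).
\]
The first case, with $(1-a,-b,n+1,m-1)$ in place of $(a,b,m,n)$, evaluates this as $W$.
\end{proof}

For $a\in\Z_p$, $m,n\in\N$ and $b=n-m+1-a$, set
\[
\Delta(a,m,n)=S(a,b;m,n)-(-1)^{\res{-a}}S(a',b';m',n').
\]
Put $e=n-m$ and $\bar e=a'+b'-1$. By the definition of the dash,
\begin{equation}\label{carry}
p(m'+\bar e)=n+1-p+\res{-m}+\res{-a}+\res{-b},\qquad
e\equiv\bar e+\res{-a}+\res{-b}\pmod2.
\end{equation}
Also $(1-x)'=1-x'$ and $\res{x-1}=p-1-\res{-x}$. So \eqref{Ssym} yields
\begin{equation}\label{Dsym}
\Delta(a,m,n)=\Delta(1-a,n,m)=(-1)^e\Delta(b,m,n).
\end{equation}
By \eqref{poch}, the same two relations hold for $\tau$.

\begin{lemma}\label{lemF}
Let $a\in\Z_p$, $m\in\Z^+$ and $n\in\N$, and suppose that
\begin{equation}\label{cond}
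p\nmid n\quad\text{or}\quad\res{-a}+\res{-m}<p.
\end{equation}
Then $\Delta(a,m,n)-\Delta(a,m,n+1)=mu_mv_nK(a,m,n)$.
\end{lemma}

\begin{proof}
Since $S(a,b;m,n)=S(a,b;m,n+1)$, Lemma \ref{lemT} shows that the undashed sums differ by $W$,
where $bW=mu_mv_n$.

Let $\ell=\lfloor n/p\rfloor$, so that $(n+1)'=\ell+1$. We claim that
\[
S(a',b';m',n')=S(a',b';m',\ell+1).
\]
If $p\nmid n$, then $n'=\ell+1$. If $p\mid n$, then \eqref{carry} and \eqref{cond} give $p(m'+\bar e)<n+p$,
that is, $m'+\bar e\le n'$. So the bound on $k$ follows from the bound on $j$ in both sums. This proves the claim.

If $p\nmid b$, then $(b+1)'=b'$. The dashed sums therefore cancel, and the lemma follows.

If $p\mid b$, then $b'=b/p$ and $(b+1)'=b'+1$. By \eqref{carry} we have $|p(m'+\bar e)-n|<p$, so $\bar e$ is
$\ell-m'$ or $\ell-m'+1$. By Lemma \ref{lemT} and \eqref{carry}, the dashed sums, with their sign, differ by
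\[
(-1)^{\res{-a}+\bar e}\prod_{\substack{-\ell\le i<m'\\ i\ne0}}\Big(1+\frac b{pi}\Big)
=W\prod_{\substack{-n\le i<m\\ p\nmid i}}\frac i{i+b}=W\gamma(a,m,n).
\]
Hence $\Delta(a,m,n)-\Delta(a,m,n+1)=W(1-\gamma)=bWK$, as required.
\end{proof}

We shall also use Amice's theorem (\cite{A}; see \cite[Th\'eor\`eme I.4.7]{Co}) in the following form.
\emph{The elements of $\A_0(\Z_p)$ are exactly the series $\sum_{j\ge0}h_j\lfloor j/p\rfloor!\binom xj$ with
$h_j\in\Z_p$ and $h_j\to0$.}

\begin{proof}[Proof of Theorem \ref{thm2}]
The triples with $a\notin\Z$ and $m,n\in\Z^+$ are dense in $\Z_p^3$, and $\tau\ne0$ at each of them. So $\Psi$ is
unique on each residue class. For existence and (i), we must find on each class a function $\Psi\in\A_1$ with
$\Delta=\tau\Psi$ whenever $m,n\in\Z^+$.

\smallskip
\emph{Step 1: a series for $\Psi$.} Fix a residue class $\Omega$ of pairs $(a,m)$ with $\res{-a}+\res{-m}<p$,
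and consider the Mahler expansion
\[
K(a,m,x)=\sum_{j=0}^\infty c_j(a,m)\binom xj,\qquad c_j(a,m)=\sum_{k=0}^j(-1)^{j-k}\binom jkK(a,m,k).
\]
Let $(a,m)\in\Omega$ and $m,n\in\Z^+$. As $\Delta(a,m,0)=0$, Lemma \ref{lemF} gives
\begin{equation}\label{Dsum}
\Delta(a,m,n)=-mu_m\sum_{k=0}^{n-1}v_kK(a,m,k).
\end{equation}
By induction on $n$ we have $(j+1-a)\sum_{k=0}^{n-1}v_k\binom kj=nv_n\binom{n-1}j$. Therefore, if $a\notin\Z$,
then $\Delta=\tau\Psi$ with
\begin{equation}\label{series}
\Psi(a,m,n)=\sum_{j=0}^\infty\frac{c_j(a,m)}{a-j-1}\binom{n-1}j.
\end{equation}

\emph{Step 2: the poles cancel.} Take $a=n=j+1$ and $m\in\Z^+$. Then $b=1-m$ and $v_k=(-1)^k\binom jk$, so
\[
S(a,1-m;m,a)=\sum_{k=0}^j(-1)^k\binom jk\binom{k+m-1}j=(-1)^{a-1}.
\]
The dashed sum is $S(a',1-m';m',a')$, which equals $(-1)^{a'-1}$ by the same formula. Since
$a=pa'-\res{-a}$, we get $\Delta(j+1,m,j+1)=0$. Here $mu_m\ne0$, so \eqref{Dsum} and continuity in $m$ show that
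\begin{equation}\label{van}
c_j(j+1,m)=0\quad\text{whenever }(j+1,m)\in\Omega.
\end{equation}

\emph{Step 3: the series lies in $\A_1$.} By the Chinese remainder theorem there are polynomials
$\epsilon_i\in\Z_p[x]$ with $\epsilon_i\equiv\delta_{il}\pmod{(x-l)^2}$ for $0\le i,l<p$. We use them to patch the
polynomial parts of $K\in\A_2$ on the $p$ classes of $x$. This gives $K=Q+p^2h$ on $\Omega\times\Z_p$, with a single
$Q\in\Z_p[a,m,x]$ and with $h\in\A_0$. Write
\[
Q=\sum_jQ_j(a,m)\,j!\binom xj,\qquad h=\sum_{j}h_j(a,m)\lfloor j/p\rfloor!\binom xj.
\]
The first sum is finite and $Q_j\in\Z_p[a,m]$. Amice's theorem, applied to each coefficient of $h$ as a restricted
series in the first two variables, shows that $h_j\in\A_0(\Omega)$ and that $h_j\to0$ in the $p$-adic topology of this ring.

For a function $f$ on $\Omega$ define
\[
D_jf=\frac{f(a,m)-f(j+1,m)}{a-j-1}\quad\text{or}\quad D_jf=\frac{f(a,m)}{a-j-1},
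\]
according as $a\equiv j+1\pmod p$ on $\Omega$ or not. By (a) and (b), $D_j$ is a $\Z_p$-linear map from
$\A_{i+1}(\Omega)$ to $\A_i(\Omega)$. By \eqref{van}, the series \eqref{series} equals
\[
\sum_j(D_jQ_j)\,j!\binom{n-1}j+p\sum_jD_j(ph_j)\lfloor j/p\rfloor!\binom{n-1}j.
\]
The first sum is finite and lies in $\A_1$. In the second, $D_j(ph_j)\to0$ in $\A_0(\Omega)$, so by Amice's theorem
the sum converges in $\A_0(\Omega\times\Z_p)$. Thus \eqref{series} extends to an element $\Psi$ of
$\A_1(\Omega\times\Z_p)$. The equality $\Delta=\tau\Psi$ extends to $a\in\Z$ by continuity in $a$.

\smallskip
\emph{Step 4: the remaining classes.} Step 3 covers all classes with $p\mid m$. By \eqref{Dsym}, the rule
$\Psi(a,m,n)=\Psi(1-a,n,m)$ then covers all classes with $p\mid n$. For $\res{-n}=1,2,\ldots,p-1$ in turn, define
$\Psi$ by
\begin{equation}\label{FE}
n\Psi(a,m,n)-(n+1-a)\Psi(a,m,n+1)=K(a,m,n).
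\end{equation}
As $n$ is a unit, $\Psi$ stays in $\A_1$. We have
\[
\tau(a,m,n)=n\cdot mu_mv_n,\qquad\tau(a,m,n+1)=(n+1-a)\,mu_mv_n,
\]
so Lemma \ref{lemF} shows that $\Delta=\tau\Psi$ persists. This proves existence and (i).

By Lemma \ref{lemF} and density, \eqref{FE} holds at every point of $\Z_p^3$ satisfying \eqref{cond}. In particular
it holds whenever $p\mid m+n$. Likewise \eqref{Dsym} gives, on all of $\Z_p^3$,
\begin{equation}\label{Psym}
\Psi(a,m,n)=\Psi(1-a,n,m)=\Psi(b,m,n).
\end{equation}

\emph{Step 5: proof of {\rm(ii)}.} For $a,b\in\Z_p$ put
\begin{align*}
F(a,b)&=(a+b-1)\,\Psi\Big(a,\frac{1-a-b}2,\frac{a+b-1}2\Big)-\E_1(a)-\E_1(b),\\
G(a,b)&=(b-a)\,\Psi\Big(a,1-\frac{a+b}2,\frac{a+b}2\Big)-\E_1(a)+\E_1(b).
\end{align*}
By \eqref{Psym}, $F$ is symmetric and $G$ is antisymmetric. When $m+n=0$ we have $\gamma=1$, and so
$2K=2\iota(b)=\E_1(b)+\E_1(b+1)$. Thus \eqref{FE} becomes $F(a,b)=G(a,b+1)$. Hence
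\[
G(a,b+1)=F(b,a)=G(b,a+1)=-G(a+1,b).
\]
For each $c$, the continuous function $G(x,c-x)$ therefore changes sign under $x\mapsto x+1$. By Lemma \ref{lemI}
it vanishes, so $G=F=0$. Letting $b\to a$ and $b\to1-a$, and using \eqref{E1}, we obtain the last assertion of (ii).

\smallskip
\emph{Step 6: proof of {\rm(iii)}.} Let $\tilde m=1-a-m$. Then $\res{-\tilde m}=p-1-\res{-a}-\res{-m}$, so
$(a,\tilde m)$ also satisfies the hypothesis of (iii). Put $Z(n)=\Psi(a,m,n)+\Psi(a,\tilde m,a-n)$. Adding \eqref{FE}
at $(a,m,n)$ and at $(a,\tilde m,a-1-n)$, and using \eqref{Ksym}, we get
\[
nZ(n)=(n+1-a)Z(n+1)\qquad(n\in\Z_p).
\]
If $a\notin\Z$, then the values $n=0,1,2,\ldots$ show that $Z$ vanishes on $\Z^+$. Continuity in $n$ and $a$ finishes
the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Corollaries \ref{cor1}--\ref{cor3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) For $z\in p\Z_p$ and $y\in\Z_p$ put
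\[
\Phi(z,y)=\Psi\Big(y,\frac z2+1-y,\frac z2+y\Big).
\]
Apply \eqref{main} with $a=b=d+1/2$, $m=(N+1)/2-d$ and $n=(N+1)/2+d$. By \eqref{alpha},
$S(a,b;m,n)=(-1)^dT_N(d)$. Also $\tau$ is $(a+m-1)(n-a)=N^2/4$ times the last summand $(-1)^dt_N(d)$.
Writing $d=pd^*+i$ with $|i|\le(p-1)/2$, we find
\[
\res{-a}=\frac{p-1}2-i,\quad a'=d^*+\frac12,\quad m'=\frac{N/p+1}2-d^*,\quad n'=\frac{N/p+1}2+d^*.
\]
So the dashed sum is $(-1)^{d^*}T_{N/p}(d^*)$. Since $d\equiv d^*+i\pmod2$, we obtain
\begin{equation}\label{TPhi}
T_N(d)=\leg T_{N/p}(d^*)+\frac{N^2}4\,t_N(d)\,\Phi\Big(N,d+\frac12\Big).
\end{equation}
By Theorem \ref{thm2}(i), $\Phi(z,y)=\sum_j\Phi_j(y)z^j$ with continuous coefficients $\Phi_j$, and
$\Phi_0=\E_2$ by Theorem \ref{thm2}(ii). It remains to check that these coefficients satisfy \eqref{rec}.

Let $\nu=z/2$ and $y\ne0$, and put $P(y)=\Psi(y+1,\nu-y,\nu+y)$. At this triple $b=y$. Since
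$\Gamma_p(x)\Gamma_p(-x)=1$ for $x\in p\Z_p$, the value of $K$ there is $yg(z,y)$. So \eqref{FE} reads
\[
(\nu+y)P(y)-\nu\Phi(z,y+1)=yg(z,y).
\]
By \eqref{Psym} we have $P(-y)=P(y)$ and $\Phi(z,1-y)=\Phi(z,y)$. As $g$ is even in $y$, replacing $y$ by $-y$ gives
\[
(\nu-y)P(y)-\nu\Phi(z,y)=-yg(z,y).
\]
Eliminating $P(y)$ we get, first for $z\ne0$ and then by continuity,
\begin{equation}\label{two}
\Phi(z,y)+\Phi(z,y+1)=2g(z,y)+\frac z{2y}\big(\Phi(z,y+1)-\Phi(z,y)\big).
\end{equation}
Comparing coefficients of $z^j$, we see that the argument of $I$ in \eqref{rec} equals
$(\Phi_j(y)+\Phi_j(y+1))/2$. Hence it extends continuously to $y=0$, and \eqref{rec} follows from Lemma \ref{lemI}.

(ii) By Theorem \ref{thm2}(i), $\Phi(N,y)\equiv\Phi(0,y)=\E_2(y)\pmod{p^s}$. So \eqref{TPhi} implies \eqref{p3s}.

Now let $N=p^s$ and $y=p/2-1$. Modulo $p$ we have $\Phi(N,y+1)\equiv E_{p-3}(0)=0$ and
$\Phi(N,y)\equiv E_{p-3}(-1)=2$. Thus \eqref{two} gives
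\[
\big(\Phi(N,y)-\E_2(y)\big)+\big(\Phi(N,y+1)-\E_2(y+1)\big)\equiv p^s\pmod{p^{s+1}}.
\]
One of the two differences is therefore nonzero modulo $p^{s+1}$. By Lucas' theorem each $t_N(d)$ is a unit,
so the last assertion follows from \eqref{TPhi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $n=(p-1)/2$, $h=p^2-p-2$ and $y=d+1/2$. Carlitz's refinement \cite{Ca} of Morley's congruence states that
\begin{equation}\label{car}
(-1)^n\binom{p-1}n\equiv4^{p-1}+\frac{p^3}{12}B_{p-3}\pmod{p^4}.
\end{equation}
Hence $t_p(d)\equiv(-1)^n\binom{p-1}{n+d}\pmod{p^2}$. Also $\binom{p-1}{n+d}\equiv(-1)^{n-d}\pmod p$.
By \eqref{TPhi} it is enough to show that
\begin{equation}\label{goal}
\Phi(p,y)\equiv E_h(y)-\frac p2C(y)+\frac7{12}(-1)^{n-d}pB_{p-3}\pmod{p^2}.
\end{equation}
We use downward induction on $d$.

For $d=n$ we have $T_p(n)=t_p(n)$, so \eqref{TPhi} and \eqref{car} give $\Phi(p,p/2)\equiv pB_{p-3}/3\pmod{p^2}$.
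Recall that $E_{2k}(0)=0$ for $k\in\Z^+$. Therefore $C(0)=(p-3)E_{p-4}(0)$ and
\[
E_h\Big(\frac p2\Big)\equiv\frac p2\,hE_{h-1}(0)\equiv-pE_{p-4}(0)\pmod{p^2}.
\]
Since $E_{p-4}(0)=2(1-2^{p-3})B_{p-3}/(p-3)\equiv-B_{p-3}/2\pmod p$, the right side of \eqref{goal} is congruent to
$(\frac12-\frac34+\frac7{12})pB_{p-3}=pB_{p-3}/3$, as required.

For $0\le d<n$ we have $p\nmid y$, so \eqref{two} determines $\Phi(p,y)$ modulo $p^2$ from $\Phi(p,y+1)$. The
expansion $E_{p-3}(y)=\sum_j\binom{p-3}jE_{p-3-j}(0)y^j$ gives
\[
C(y)+C(y+1)=\frac{2(E_{p-3}(y)-y^{p-3})}y=\frac{E_{p-3}(y)-E_{p-3}(y+1)}y.
\]
Moreover $y^h\equiv y^{-2}\pmod{p^2}$, and $E_h(x)\equiv E_{p-3}(x)\pmod p$ on $\Z_p$. Hence the right side of
\eqref{goal} also satisfies \eqref{two} with $z=p$ modulo $p^2$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply \eqref{main} to the triple $(a,pn,pn)$, for which $b=1-a$ and $b'=1-a'$. The two sums are those in
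\eqref{full}. By Theorem \ref{thm2}(i) and (ii), $\Psi(a,pn,pn)\equiv-\E_2(a)\pmod{pn\Z_p}$. For $x\in\Z_p$ we have
\[
\frac{(x)_{pn}}{(pn)!}=\frac{(x')_n}{n!}\cdot\frac{\Gamma_p(x+pn)\Gamma_p(1)}{\Gamma_p(x)\Gamma_p(1+pn)},
\]
and the last quotient lies in $1+pn\Z_p$ by Lemma \ref{lemG}. Taking $x=a$ and $x=1-a$, we get
$\tau(a,pn,pn)\in(pn)^2w(1+pn\Z_p)$. This proves \eqref{full}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Suppose that $\res{-m}\le(p-1)/2$ and $m+n\equiv1/2\pmod{p^s}$. By parts (iii) and (i) of Theorem \ref{thm2},
and by \eqref{Psym},
\[
\Psi\Big(\frac12,m,n\Big)=-\Psi\Big(\frac12,\frac12-m,\frac12-n\Big)
\equiv-\Psi\Big(\frac12,n,m\Big)=-\Psi\Big(\frac12,m,n\Big)\pmod{p^s}.
\]
So $p^s$ divides $\Psi(1/2,m,n)$.

(i) Take $a=1/2$, $m=(3p+1-2d)/4$ and $n=m+d$. Then $(p+1)/2\le m\le n\le p$ and $m+n=(3p+1)/2$.
Hence $p^2\mid\tau$, and $p\mid\Psi$ by the above. Here $a'=b'=1/2$ and $m'=n'=1$, so the dashed sum is $1$.
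The left side of \eqref{q1} is $4^dS(a,b;m,n)$, and \eqref{q1} follows from \eqref{main}.

(ii) Take $a=1/2$ and $m=n=(3p^s+1)/4$. Then $\res{-m}=(p-1)/4$ and $m'=(3p^{s-1}+1)/4$, so the two sums in
\eqref{main} are those in \eqref{q2}, and $p^s\mid\Psi$. All $s$ digits of $m$ in base $p$ exceed $p/2$. By Kummer's
theorem $p^s\mid\binom{2m}m$, so $p^{2s}$ divides $\tau=m^2\binom{2m}m^2/16^m$. This proves \eqref{q2}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The obstruction is the double sum
\[
U(d)=\sum_{0\le i<d}\frac{(-1)^iH_1^+(i)}{(i+1/2)^2}.
\]
We treat it by a standard argument from the theory of difference fields (cf.\ \cite{K}).

\begin{lemma}\label{lemU}
Let $D\ge2$. No polynomial over $\Q$ in $d$ and $H_1^\pm(d),\ldots,H_D^\pm(d)$ equals $U(d)$ for all even $d\in\N$.
\end{lemma}

\begin{proof}
On the polynomial ring $\mathcal R=\Q(y)[X_1^+,X_1^-,\ldots,X_D^+,X_D^-]$ define an automorphism $\sigma$ by
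\[
\sigma y=y+2,\qquad\sigma X_k^\pm=X_k^\pm+y^{-k}\pm(y+1)^{-k}.
\]
It commutes with each $\partial/\partial X_k^\pm$. Under the evaluation $y=d+1/2$, $X_k^\pm=H_k^\pm(d)$ at large
even $d$, it corresponds to $d\mapsto d+2$.

First we show that $\sigma f=f$ implies $f\in\Q$. This is clear for $f\in\Q(y)$. Otherwise some iterated partial
derivative of $f$ is an invariant $\rho+\sum c_k^\pm X_k^\pm$ of degree exactly one. Its coefficients $c_k^\pm$
are invariant, hence rational numbers, and
\[
\rho(y)-\rho(y+2)=\sum c_k^\pm\big(y^{-k}\pm(y+1)^{-k}\big).
\]
The right side has a pole, and all its poles lie in $\{0,-1\}$. But if the left side has a pole in a coset of
$2\Z$, then it has two there: the largest pole of $\rho$ in that coset, and the smallest one minus $2$.
This is a contradiction.

Next, no nonzero $f\in\mathcal R$ evaluates to $0$ at all large even $d$. Otherwise choose such an $f$, monic and
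with least leading monomial in a graded order. Then $\sigma f-f$ also evaluates to $0$, and involves only smaller
monomials. So $\sigma f=f$, whence $f=1$, which is absurd.

Now suppose that $f\in\mathcal R$ evaluates to $U(d)$. By the last paragraph,
\[
\sigma f-f=\frac{X_1^+}{y^2}-\frac{X_1^++1/y}{(y+1)^2}.
\]
It follows that $\partial f/\partial X_2^-$ and $\partial f/\partial X_1^+-X_2^-$ are invariant, and hence constant.
So $\partial^2f/\partial X_1^+\partial X_2^-$ equals both $0$ and $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $D\ge3$. Let $V$ be the $\Q$-span of the monomials of degree at most $D$ in
$d,(-1)^d,H_1^\pm(d),\ldots,H_D^\pm(d)$, viewed as functions on $\N$. It has finite dimension, and $U\notin V$
by Lemma \ref{lemU}. Point evaluations span the dual of $V+\Q U$. So there is a functional
$\Lambda(f)=\sum_{d=0}^L\lambda_df(d)$, with $\lambda_d\in\Z$, which vanishes on $V$ and has $\Lambda(U)\ne0$.

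Let $p=2n+1$ be a prime so large that $n\ge L$ and $\Lambda(U)$ is a $p$-adic unit. Put $y_i=i+1/2$.
For $0\le i<n$, Sun's identity \cite[(2.2)]{S1} gives
\begin{align*}
T_p(i)-T_p(i+1)&=\frac{p}{(2i+1)16^n}\binom{2n}n\binom p{n-i}
=\frac{p^2t_p(0)}{2y_i(y_i+p/2)}\prod_{0\le j<i}\frac{p/2-y_j}{p/2+y_j}\\
&\equiv\frac{p^2t_p(0)}2\cdot\frac{(-1)^i}{y_i^2}\Big(1-\frac p{2y_i}-pH_1^+(i)\Big)\pmod{p^4}.
\end{align*}
Hence, for $0\le d\le n$,
\[
T_p(d)\equiv T_p(0)-\frac{p^2t_p(0)}2\Big(H_2^-(d)-\frac p2H_3^-(d)-pU(d)\Big)\pmod{p^4}.
\]
Since $t_p(0)$ is a unit, $\Lambda(T_p)\equiv p^3t_p(0)\Lambda(U)/2\not\equiv0\pmod{p^4}$. On the other hand,
\eqref{no} would give $\Lambda(T_p)\equiv0\pmod{p^4}$. So \eqref{no} is impossible for all large $p$.
\end{proof}

\begin{thebibliography}{PTW}

\bibitem[A]{A} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

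\bibitem[Ca]{Ca} L. Carlitz, \emph{A theorem of Glaisher}, Canad. J. Math. \textbf{5} (1953), 306--316.

\bibitem[Co]{Co} P. Colmez, \emph{Fonctions d'une variable $p$-adique}, Ast\'erisque \textbf{330} (2010), 13--59.

\bibitem[D]{D} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983), 115--156.

\bibitem[GZ]{GZ} V. J. W. Guo and W. Zudilin, \emph{Dwork-type supercongruences through a creative
$q$-microscope}, J. Combin. Theory Ser. A \textbf{178} (2021), 105362; arXiv:2001.02311.

\bibitem[K]{K} M. Karr, \emph{Summation in finite terms}, J. ACM \textbf{28} (1981), 305--350.

\bibitem[KH]{KH} M.-S. Kim and S. Hu, \emph{On $p$-adic Hurwitz-type Euler zeta functions},
J. Number Theory \textbf{132} (2012), 2977--3015.

\bibitem[L]{L} J.-C. Liu, \emph{Congruences for truncated hypergeometric series ${}_2F_1$},
Bull. Aust. Math. Soc. \textbf{96} (2017), 14--23.

\bibitem[MS]{MS} G.-S. Mao and Z.-W. Sun, \emph{New congruences involving products of two binomial
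coefficients}, Ramanujan J. \textbf{49} (2019), 237--256; arXiv:1601.04782.

\bibitem[Mo]{Mo} E. Mortenson, \emph{A supercongruence conjecture of Rodriguez-Villegas for a certain
truncated hypergeometric function}, J. Number Theory \textbf{99} (2003), 139--147.

\bibitem[N]{N} H.-X. Ni, \emph{A $q$-Dwork-type generalization of Rodriguez-Villegas' supercongruences},
arXiv:2008.02541.

\bibitem[PTW]{PTW} H. Pan, R. Tauraso and C. Wang, \emph{A local-global theorem for $p$-adic
supercongruences}, J. Reine Angew. Math. \textbf{790} (2022), 53--83.

\bibitem[RV]{RV} F. Rodriguez-Villegas, \emph{Hypergeometric families of Calabi--Yau manifolds}, in:
Calabi--Yau Varieties and Mirror Symmetry, Fields Inst. Commun. \textbf{38}, Amer. Math. Soc., 2003, 223--231.

\bibitem[Su]{Su} Z.-H. Sun, \emph{Supercongruences involving Euler polynomials},
Proc. Amer. Math. Soc. \textbf{144} (2016), 3295--3308.

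\bibitem[S1]{S1} Z.-W. Sun, \emph{Supercongruences involving products of two binomial coefficients},
Finite Fields Appl. \textbf{22} (2013), 24--44.

\bibitem[S2]{S2} Z.-W. Sun, \emph{Supercongruences involving Lucas sequences}, arXiv:1610.03384.

\end{thebibliography}

\end{document}
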